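\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\cn}{\nabla^c}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\om}{\omega}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Conformal foliations of compact K\"ahler manifolds]{Conformal foliations of compact K\"ahler manifolds: Weinstein bundles and two exceptions}
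\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C43, 53C55}
\keywords{Conformal foliation, homothetic foliation, K\"ahler metric, Weinstein construction, Weyl tensor, twistor space}

\begin{abstract}
We prove a structure theorem for all conformal foliations with complex leaves, of real codimension $2m\ge4$, on compact K\"ahler manifolds. Either the foliation is homothetic and the universal cover is a twisted Weinstein bundle, or the foliation is transversally conformal to $S^{2m}$ or $\CP^m$. Both exceptions occur for every $m\geq 2$. Nagy and Ornea had treated holomorphic, totally geodesic foliations with integral twist class; none of these assumptions is made here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(Z,g,J)$ be a K\"ahler manifold with K\"ahler form $\om=g(J\cdot,\cdot)$, and let $\F$ be a smooth foliation of real codimension $2m$ with complex leaves. Write $\D_+$ for its tangent distribution, $\D_-=\D_+^\perp$, and $g_\pm,\om_\pm$ for the corresponding parts of $g,\om$. Following \cite{Va}, $\F$ is \emph{conformal} if
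$$\mathscr L_Vg=\theta(V)g\quad\text{on }\D_-,\qquad V\in\D_+,$$
for a $1$-form $\theta$ with $\theta(\D_-)=0$, the Lee form. It is \emph{homothetic}, \emph{globally homothetic} or \emph{Riemannian} when $\theta$ is closed, exact or zero. For $m=1$ conformality only says that $\F$ is holomorphic, and does not involve the metric.

Nagy and Ornea \cite{NO} proved that a holomorphic conformal foliation with $m\ge2$ is homothetic. Their main theorem concerns homothetic foliations on compact $Z$ which satisfy three conditions: $\F$ is holomorphic, $\F$ is totally geodesic, and the twist class is integral. (The twist class is the ray of $[z^{-1}\om_-]$, where $\theta=d\ln z$.) They show that the universal cover $\tZ$ is then a Riemannian product, or is given by the Weinstein construction or by its local version. In this paper we drop these three conditions, and for $m\ge 2$ we drop homothety as well.

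\subsection{K\"ahler structures of Weinstein type}
The Weinstein construction \cite{We,NO} produces a K\"ahler structure on an associated bundle $\pi:P\times_GN\to M$. Here $M$ and $N$ are K\"ahler, $G$ is the circle or the line, and the curvature of $P\to M$ is the K\"ahler form of $M$. We keep the symplectic form, but let the complex structure of $N$ depend on $p\in P$ in an equivariant and CR manner. We call this family the \emph{twist}, and the result a \emph{twisted Weinstein manifold}. The definition is in Subsection \ref{wein}.

\begin{thm}\label{main}
Let $\F$ be a conformal foliation with complex leaves, of real codimension $2m$, on a compact connected K\"ahler manifold $Z$. Assume that $m\ge2$, or that $m=1$ and $\F$ is homothetic. Let $\tF$ be the lifted foliation of $\tZ$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $\F$ is globally homothetic, and $\tZ$ is a twisted Weinstein manifold $\pi:P\times_GN\to M$ with $M,N$ simply connected and $M$ complete. Moreover $\tF=\pi^{-1}\G$, where $\G$ is a totally geodesic Riemannian foliation of $M$ with complex leaves. The data can be chosen so that $\G$ is the foliation by points exactly when $\F$ is holomorphic, and the twist is constant exactly when $\F$ is totally geodesic.
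\item[(ii)] $\F$ is not homothetic, and the leaves of $\tF$ are the components of the fibres of a horizontally conformal submersion from $\tZ$ to the round $S^{2m}$ or to the Fubini--Study $\CP^m$. This map is a fibre bundle if the target is $\CP^m$ or if $\pi_1(Z)$ is finite.
\end{itemize}
\end{thm}

Conversely, every foliation $\pi^{-1}\G$ as in (i) is homothetic. The pairs $(M,\G)$ are classified in \cite{Na1}. In the totally geodesic case we recover the conclusion of \cite{NO} without integrality, together with its non-holomorphic counterpart.

\begin{cor}\label{tg}
If the foliation in Theorem \ref{main} is totally geodesic, then \textup{(i)} holds with constant twist. Thus $\tZ$ is a Riemannian product $M\times N$, or is given by the Weinstein construction or the local Weinstein construction of \cite{NO}. If $Z$ is simply connected and $\theta\neq0$, then $G$ is a circle and $M$ is projective.
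\end{cor}

\subsection{Non-homothetic foliations}
The alternative in Theorem \ref{main} rests on a result which needs no compactness or completeness.

\begin{thm}\label{local}
Let $\F$ be a conformal foliation with complex leaves, of real codimension $2m\ge4$, on a connected K\"ahler manifold. If $\F$ is not homothetic, then all its local leaf spaces are locally conformal to one and the same of the spaces $S^{2m}$, $\CP^m$, $\CH^m$.
\end{thm}

Compactness excludes $\CH^m$. The other two models do occur, so the homothety theorem of \cite{NO} fails for non-holomorphic foliations.

\begin{thm}\label{examples}
For every $m\ge2$ there are K\"ahler metrics and horizontally conformal submersions with complex fibres
$$\mathrm{SO}(2m+1)/\mathrm U(m)\times\CP^1\longrightarrow S^{2m},\qquad \mathrm{Bl}_{\Delta}(\CP^m\times\CP^m)\longrightarrow\CP^m,$$
whose fibres form non-homothetic foliations. Here $\mathrm{Bl}_\Delta$ is the blow-up of the diagonal.
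\end{thm}

In case (ii) of Theorem \ref{main} we determine the transverse geometry only. We do not classify the K\"ahler metrics, nor do we decide whether the map to $S^{2m}$ is always a fibre bundle when $\pi_1(Z)$ is infinite.

\subsection{Relations to earlier work}
Riemannian foliations with complex leaves are studied in \cite{Na1,Na2,MN}, and Lemma \ref{ident} extends identities of \cite{Na2}. Chiossi and Nagy \cite{CN} classified homothetic foliations by curves locally; the idea of twisting the complex structure of the leaves while keeping $\om$ fixed is theirs. Proposition \ref{fact} extends the factorisation found in \cite{NO} for totally geodesic leaves. For $m\ge3$, Theorem \ref{local} uses the Weyl--Schouten theorem for complex space forms \cite{BG,Ni}. For $m=2$ we argue differently, with the Poisson bracket of the leaves.

Complex leaves are minimal. Hence, for $m\ge2$, homothety is exactly the condition for $\F$ to be locally defined by harmonic morphisms \cite{BW}, and Theorem \ref{local} describes how this can fail.

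\section{Complex conformal foliations}

In this section $Z$ is connected and $\F$ is conformal with complex leaves. On a local leaf space $\pi:U\to Q$ we have $g_-=z\,\pi^*h$, for a metric $h$ on $Q$ and a function $z>0$ on $U$, and $\theta=d\ln z$ on $\D_+$. The class of $h$ is the \emph{transverse conformal structure}.

\subsection{General observations}
Choose unitary frames $(e_a)$ of $\D_+^{1,0}$ and $(e_i)$ of $\D_-^{1,0}$. The indices $a,b$ are vertical, $i,j,k,l$ are horizontal, and repeated indices are summed. The Levi-Civita forms satisfy $de^A=-\varphi^A_B\wedge e^B$ and $\varphi^B_A=-\overline{\varphi^A_B}$. Integrability and conformality of $\D_+$ together mean that
\begin{equation}\label{eta}
\varphi^i_a=T^i_{ab}e^b+s_ae^i+\Psi^{ij}_a\bar e^j,\qquad T^i_{ab}=T^i_{ba},\quad \Psi_a^{ij}=-\Psi_a^{ji},
\end{equation}
and then $\theta=s_ae^a+\bar s_a\bar e^a$. The foliation is totally geodesic if and only if $T=0$, and holomorphic if and only if $\Psi=0$; compare \cite[\S2.2]{NO}. We view $\Psi$ as a linear map $\D_+^{1,0}\to\Lambda^2\D_-^{1,0}$, $e_a\mapsto\Psi_a$, with the convention $(x\wedge y)^{ij}=x^iy^j-x^jy^i$.

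Let $\cn$ be the projection of the Levi-Civita connection onto $\D_+\oplus\D_-$. We write $d^{c}$ for its covariant exterior derivative, and use a comma for the components of $\cn$. Then
\begin{equation}\label{tors}
d^ce^i=s_ae^a\wedge e^i+\Psi_a^{ij}e^a\wedge\bar e^j,\qquad
d^ce^a=(\bar T^i_{ab}\bar e^b+\bar s_a\bar e^i+\bar\Psi^{ij}_ae^j)\wedge e^i.
\end{equation}
Put
$$u_{ak}=s_{a,k},\quad w_a^k=s_{a,\bar k}-T^k_{ab}\bar s_b,\quad S_{ab}=\Psi_{a,b}+s_a\Psi_b,\quad \bar u_a=\bar u_{ak}e_k,\quad w_a=w_a^ke_k.$$

\begin{lemma}\label{ident}
We have
\begin{gather}
\Psi_{a,\bar k}=0,\qquad \Psi_{a,\bar b}=-\bar s_b\Psi_a,\label{I1}\\
2\bar T^k_{ab}\Psi_b=\bar u_a\wedge e_k,\qquad 2\Psi_{a,k}=e_k\wedge w_a,\label{I2}\\
2S_{ab}^{ij}=T^i_{ab,\bar j}-T^j_{ab,\bar i},\label{I3}\\
\bar s_a\Psi_a=0,\label{I4}\\
d\theta=u_{ak}\,e^k\wedge e^a+w^k_a\,\bar e^k\wedge e^a+\text{conjugate}.\label{I5}
\end{gather}
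\end{lemma}

\begin{proof}
The curvature form $d^c\varphi^i_a$ of $g$ has type $(1,1)$, and its coefficient of $e^A\wedge\bar e^j$ is symmetric in $i,j$. Expand it using \eqref{eta} and \eqref{tors}. Its $(0,2)$-part is
$$\Psi^{ij}_{a,\bar k}\,\bar e^k\wedge\bar e^j+(\Psi^{ij}_{a,\bar b}+\bar s_b\Psi_a^{ij})\,\bar e^b\wedge\bar e^j.$$
A tensor symmetric in $j,k$ and skew in $i,j$ is zero, so \eqref{I1} follows. The horizontal $(2,0)$-part is $u_{ak}e^k\wedge e^i+T^i_{ab}\bar\Psi_b^{kj}e^j\wedge e^k$, and its vanishing is the conjugate of the first equation in \eqref{I2}. The coefficients of $e^k\wedge\bar e^j$ and $e^b\wedge\bar e^j$ are
$$\Psi^{ij}_{a,k}-s_{a,\bar j}\delta_{ik}-T^i_{ab}\bar s_b\delta_{jk}\qquad\text{and}\qquad S^{ij}_{ab}-T^i_{ab,\bar j}.$$
Their symmetry in $i,j$ gives the second equation in \eqref{I2}, and \eqref{I3}.

Let $\beta=\bar s_a\Psi_a$. The $(0,2)$-part of the curvature $F$ of $\cn$ is that of $\varphi^i_a\wedge\overline{\varphi^j_a}$ on $\D_-$, and that of $\overline{\varphi^i_b}\wedge\varphi^i_a$ on $\D_+$. Hence
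$$F^i_j(\bar e_k,\bar e_l)=\beta^{ik}\delta_{jl}-\beta^{il}\delta_{jk},\qquad F^b_a(\bar e_k,\bar e_l)=2\bar s_b\Psi_a^{kl}.$$
By \eqref{I1} and \eqref{tors}, $(d^c\cn\Psi)(\bar e_k,\bar e_l)=2\beta^{kl}\Psi$. Therefore
$$2\beta^{kl}\Psi_a^{ij}=\beta^{ik}\Psi_a^{lj}-\beta^{il}\Psi_a^{kj}+\beta^{jk}\Psi_a^{il}-\beta^{jl}\Psi_a^{ik}-2\beta^{ij}\Psi_a^{kl}.$$
Contract with $\bar s_a$ and take $(k,l)=(i,j)$, without summation. This gives $6(\beta^{ij})^2=0$, which is \eqref{I4}.

Finally, $d\theta$ vanishes on the leaves, where $\theta=d\ln z$. By \eqref{tors} its horizontal part is $-\bar\beta^{ij}e^i\wedge e^j+\text{conjugate}=0$, and its mixed part is \eqref{I5}.
\end{proof}

Let $\cP\subseteq\Lambda^2\D_-^{1,0}$ be the image of $\Psi$. Let $r$ be the maximum of $\dim\cP$, and $Z_0$ the open set where it is attained.

\begin{lemma}\label{span}
The set $Z_0$ is dense. If $m\ge2$ and $d\theta\not\equiv0$, then at every point of $Z_0$ there is a non-zero $v\in\D_-^{1,0}$ with $v\wedge\D_-^{1,0}\subseteq\cP$. In particular $r>0$ in that case.
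\end{lemma}

\begin{proof}
Over a holomorphic disc in $Z$, the connection $\cn$ makes $\D_\pm^{1,0}$ holomorphic bundles. By \eqref{I1}, in holomorphic frames $\Psi$ is a holomorphic matrix times a nowhere vanishing function. Consider a condition on $\Psi$ given by homogeneous polynomial equations and invariant under all linear changes of frame in $\D_\pm^{1,0}$. It holds either on the whole disc or on a discrete subset. Using linear discs in coordinate balls, we see that it holds on $Z$ as soon as it holds on a non-empty open set.

The condition $\operatorname{rk}\Psi<r$ is of this kind, so $Z_0$ is dense. So is the condition ``$\operatorname{rk}\Psi<r$, or $\operatorname{rk}\Psi=r$ and $\cP$ contains some $v\wedge\D_-^{1,0}$'', since the $r$-planes containing such a subspace form a closed subvariety of the Grassmannian. It is therefore enough to find $v$ at the points of $Z_0$ where $d\theta\ne0$.

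If $u\neq0$, take $v=\bar u_a$ and use \eqref{I2}. If $u=0$, then $w\ne0$ and $\bar T^k_{ab}\Psi_b=0$. Differentiating \eqref{I4} along $e_k$ gives
$$2\bar w^k_a\Psi_a=y\wedge e_k,\qquad y:=\bar s_aw_a.$$
If $y\ne0$, take $v=y$. If $y=0$, choose $k$ with $V=\bar w^k_ae_a\ne0$. Then $V\in\ker\Psi$, and $v=V^aw_a$ is non-zero because its $k$-th component is $|V|^2$. Extend $V$ to a local section of $\ker\Psi$, which has constant rank on $Z_0$. Differentiating $\Psi(V)=0$ gives $e_l\wedge v=-2\Psi(\cn_{e_l}V)\in\cP$ for all $l$.
\end{proof}

\subsection{The transverse Weyl tensor}
Let $m\ge2$. Let $\nabla$ be the connection on $\D_-$ which equals $\cn$ in horizontal directions and the Bott connection in vertical ones. With $\psi^{ij}=\Psi^{ij}_ae^a$, equation \eqref{tors} gives
\begin{equation}\label{weyl}
\nabla\bar e_j=\cn\bar e_j-\bar s_a\bar e^a\otimes\bar e_j-\psi^{ij}\otimes e_i,\qquad \nabla g_-=\theta\otimes g_-.
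\end{equation}
Thus $J$ is parallel in horizontal directions. Its vertical derivatives span the real part of $\cP\oplus\overline{\cP}\subseteq\mathfrak{so}(\D_-)^\C$. On every transversal, $\nabla$ induces a Weyl connection of the transverse conformal structure.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for $X,Y\in\D_-$. At a point $x$, this is the curvature of the Weyl connection on a transversal tangent to $\D_-(x)$. Since $d\theta=0$ on $\D_-$, it has all the symmetries of a Riemannian curvature tensor. Its Weyl part is the Weyl tensor $W$ of $h$, which is parallel along the leaves as a $(1,3)$-tensor.

\begin{lemma}\label{inv}
The tensor $W$ is annihilated by $J$ and by $\cP\oplus\overline\cP$, acting as derivations. Moreover $g(R(e_1,e_2)\bar e_2,\bar e_1)\ge0$ for every unitary frame.
\end{lemma}

\begin{proof}
By \eqref{weyl}, \eqref{tors} and \eqref{I4}, for horizontal $X,Y$ we have
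$$g(R(X,Y)\bar e_j,\bar e_i)=-d^c\psi^{ij}(X,Y)=\Psi_a^{ij}\bar\Psi_a^{kl}\,(e^k\wedge e^l)(X,Y).$$
This gives the inequality. By conjugation and pair symmetry, it also shows that the only non-zero components of $R$ have two barred and two unbarred arguments. So $J\cdot R=0$, and hence $J\cdot W=0$. Differentiating along $V\in\D_+$ gives $(\nabla_VJ)\cdot W=0$.
\end{proof}

\subsection{Factorisation}
Here $m\geq1$ is arbitrary.

\begin{propn}\label{fact}
Let $d\theta=0$, and write locally $\theta=d\ln z$. Then $\ker\Psi$ has constant rank and defines a holomorphic homothetic foliation $\F^1\subseteq\F$ with Lee form $\theta$. On a local leaf space of $\F^1$, the metric induced by $z^{-1}g$ is K\"ahler, and $\F$ projects to a totally geodesic Riemannian foliation with complex leaves. Finally, $\F$ is totally geodesic if and only if $\F^1$ is.
\end{propn}

\begin{proof}
By \eqref{I5}, $u=w=0$. So $\Psi_{a,k}=0$ and $T^k_{ab}\bar\Psi_b=0$ by \eqref{I2}. Differentiating the last relation along $\bar e_j$ and using \eqref{I3}, we get $S_{ab}\otimes\bar\Psi_b=0$. As $S_{ab}$ is symmetric, \eqref{I1} and \eqref{I4} show that $\Pi=\Psi_b\otimes\bar\Psi_b$ satisfies $\cn\Pi=-\theta\otimes\Pi$. Hence $\operatorname{rk}\Psi=\operatorname{rk}\Pi$ is constant.

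Split $(e_a)$ into a frame $(e_\alpha)$ of $\ker\Psi$ and a frame $(e_\mu)$ of its complement. The $\Psi_\mu$ are linearly independent, so $s_\mu=0$, $T^k_{a\mu}=0$ and $S_{a\mu}=0$. Differentiating $\Psi_\alpha=0$ gives
$$\Psi_\mu\varphi^\mu_\alpha=-\cn\Psi_\alpha=s_\alpha\Psi_\mu e^\mu-S_{\alpha\beta}e^\beta.$$
Therefore
$$\varphi^\mu_\alpha=T^\mu_{\alpha\beta}e^\beta+s_\alpha e^\mu,\qquad\varphi^i_\alpha=T^i_{\alpha\beta}e^\beta+s_\alpha e^i,$$
where $T^\mu_{\alpha\beta}\Psi_\mu=-S_{\alpha\beta}$. These are the equations \eqref{eta} of a holomorphic conformal foliation with Lee form $\theta$. By \eqref{I3}, it is totally geodesic if and only if $T^i_{\alpha\beta}=0$, that is, if and only if $\F$ is.

For a holomorphic conformal foliation, \eqref{tors} gives $d\om_-=\theta\wedge\om_-$. Applied to $\F^1$, this shows that the quotient metric is K\"ahler. The image of $\F$ is Riemannian because $z^{-1}g_-$ is holonomy invariant. Since $dz$ vanishes on the orthogonal complement of $\F^1$, the Levi-Civita connection of the quotient is the projection of that of $g$. So the image of $\F$ is totally geodesic, because $T^i_{\mu\nu}=0$.
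\end{proof}

\section{The K\"ahler geometry of the models}

\subsection{The twisted Weinstein construction}\label{wein}
Let $(M,g_M,J_M,\om_M)$ be a connected K\"ahler manifold and let $G$ be $\R$ or a circle $\R/\ell\mathbb Z$. The construction uses the following data.
\begin{itemize}
\item A principal $G$-bundle $P\to M$, with generator $T_P$ and a connection form $\Theta$ such that $-d\Theta=\om_M$.
\item A symplectic manifold $(N,\om_N)$ with a $G$-action $\phi_t$, whose generator $K$ satisfies $K\lrcorner\,\om_N=dz$ for a function $z>0$.
\item A \emph{twist}, that is, a smooth family $(J_p)_{p\in P}$ of $\om_N$-compatible complex structures on $N$ such that
\begin{equation}\label{cr}
J_{pt}=\phi_t^*J_p\quad(t\in G),\qquad \partial_{J_MX}J_p=J_p\,\partial_XJ_p\quad(X\in\ker\Theta).
\end{equation}
\end{itemize}
When $z$ is constant we also allow $G$ to be trivial, with $P=M$, $\Theta=0$ and no curvature condition.

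Let $P\times_GN$ be the quotient by $(p,n)\sim(pt,\phi_{-t}n)$. The closed form
\begin{equation}\label{form}
\om=\om_N+z\,\om_M-dz\wedge\Theta
\end{equation}
has kernel spanned by $T_P-K$, so it descends to a symplectic form. The tangent space of the quotient is identified with $TN\oplus\ker\Theta$, and we put $J=J_p\oplus J_M$.

\begin{propn}\label{constr}
The pair $(\om,J)$ is K\"ahler. Conversely, for an equivariant family $(J_p)$, integrability of $J$ forces the second equation in \eqref{cr}. The fibres of $\pi:P\times_GN\to M$ form a holomorphic homothetic foliation with Lee form $d\ln z$. It is totally geodesic if and only if the twist is constant.

If $\G$ is a Riemannian foliation of $M$ with complex leaves, then $\pi^{-1}\G$ is homothetic with Lee form $d\ln z$.
\end{propn}

\begin{proof}
The summands $TN$ and $\ker\Theta$ are $\om$-orthogonal, with metrics $\om_N(\cdot,J_p\cdot)$ and $zg_M$. Also $dz=0$ on $\ker\Theta$. This proves the statements on Lee forms.

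The structure $J$ is integrable if and only if
$$\C(T_P-K)\oplus(\ker\Theta)^{0,1}\oplus T^{0,1}_{J_p}N$$
is involutive on $P\times N$. The last two summands are involutive, and they are preserved by $T_P-K$. The brackets between them lie in the sum if and only if $\partial_{X+iJ_MX}J_p$ vanishes on $T^{0,1}_{J_p}N$. This is the second equation in \eqref{cr}.

For $X\in\ker\Theta$ we have $\mathscr L_Xg=\om_N(\cdot,\partial_XJ_p\,\cdot)$ on $TN$. As $\ker\Theta$ is bracket generating, the fibres are totally geodesic if and only if $J_p$ is constant.
\end{proof}

A constant twist is $G$-invariant. It gives a Riemannian product if $G$ is trivial, the Weinstein construction of \cite{NO} if $G$ is a circle, and their local Weinstein construction if $G=\R$.

\begin{rem}
The hypotheses of \cite{NO} do exclude compact examples.

(i) Let $M$ be compact, $G$ a circle, and $N=S^2$ with its rotation. Take a non-constant CR function $f$ on $P$ of pure weight, and a small non-zero Beltrami differential $\nu$ on $S^2$ of the matching weight. The structures with Beltrami coefficient $f(p)\nu$ form a non-constant twist.

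(ii) Take a constant twist and $N=S^2$ over a flat polarised abelian variety $M$, and let $\G$ be a complex linear foliation. Then $\pi^{-1}\G$ is holomorphic and totally geodesic. Its twist class determines $\G$, so it is integral for only countably many $\G$.
\end{rem}

\subsection{Non-homothetic examples over spheres}
Let $Y=\mathrm{SO}(2m+1)/\mathrm U(m)$ be the twistor space of $S^{2m}$, with invariant K\"ahler form $\om_Y$. The projection $\tau:Y\to S^{2m}$ has complex fibres and is a Riemannian submersion onto a round metric $h$. Orientation preserving conformal maps of $S^{2m}$ lift to biholomorphisms of $Y$.

Let $a_\mu$, $\mu\in[0,1]$, be the flow at time $\varepsilon\mu$ of a conformal vector field which is not Killing. Write $a_\mu^*h=z_\mu h$ and $a_\mu^*\om_Y=\om_Y+\ddb f_\mu$, where $f_\mu$ is smooth in $\mu$ and tends smoothly to $0$ with $\varepsilon$. A dot denotes $\partial/\partial\mu$. For small $\varepsilon>0$ we make a Legendre transform, defining functions $\mu$ and $F$ on $Y\times\C\ni(y,\zeta)$ by
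$$|\zeta|^2=\frac{\mu}{1-\mu}\,e^{-\dot f_\mu(y)},\qquad F=-\ln(1-\mu)+f_\mu-\mu\dot f_\mu.$$
Both $\mu$ and $F-\ln|\zeta|^2$ extend smoothly across $\zeta=\infty$. So $\om=\om_Y+\ddb F$ is a smooth form on $Y\times\CP^1$. It is close to the product form, hence K\"ahler.

Where $0<\mu<1$ we have $dF=\mu\,d\ln|\zeta|^2+d_Yf_\mu$, and therefore
$$\om=a_\mu^*\om_Y+\Big(\frac1{\mu(1-\mu)}-\ddot f_\mu\Big)\,i\partial\mu\wedge\bar\partial\mu.$$
Thus the orthogonal complement of the $\CP^1$-factor is $\ker\partial\mu$, with the metric of $a_\mu^*\om_Y$. It follows that $\tau\circ\mathrm{pr}_1$ is horizontally conformal, with $g_-=z_\mu h$. By continuity this holds on all of $Y\times\CP^1$. Since $d\mu=0$ on $\D_-$, the Lee form is $\theta=(\dot z_\mu/z_\mu)\,d\mu$. It is not closed, because $\dot z_\mu/z_\mu$ is a non-constant function on $S^{2m}$.

\subsection{Non-homothetic examples over projective spaces}
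The blow-up $Z$ of $\CP^m\times\CP^m$ along the diagonal consists of the triples $(l_1,l_2,E)$, where $l_1,l_2$ are lines in a plane $E\subset\C^{m+1}$. The map $\pi(l_1,l_2,E)=E\cap l_1^\perp$ is a submersion onto $\CP^m$ with complex fibres. For $l_j=[v_j]$, define smooth functions $x\in[0,1]$, $t\ge0$ and $k$ on $Z$ by
$$x=\frac{|v_1\wedge v_2|^2}{|v_1|^2|v_2|^2},\qquad t(1+t)=1-x,\qquad k=\frac1{1+t}.$$
Choose $H$ with $xH'(x)=1-k$, and put
$$\om=\ddb\big(\ln|v_1|^2+\ln|v_2|^2+H(x)\big).$$
The function $H$ is a constant multiple of $\ln x$ plus a smooth function of $x$, and $\ddb\ln x$ extends smoothly to $Z$. So $\om$ is a smooth, closed, $\mathrm U(m+1)$-invariant $(1,1)$-form on $Z$.

Use coordinates $\zeta,c\in\C$ and $p,q\in\C^{m-1}$, with $v_1=(1,\zeta,p)$ and $v_2=(0,1,q)+cv_1$. Every orbit in $\{x>0\}$ contains a point where $\zeta=p=q=0$. At such a point,
$$x=(1+|c|^2)^{-1},\qquad d\pi=(-d\bar\zeta,dq),\qquad \partial\ln x=-x(\bar c\,dc+c\,d\zeta),$$
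and the complex Hessians of $\ln|v_1|^2$, $\ln|v_2|^2$ and $\ln|v_1\wedge v_2|^2$ are
$$|d\zeta|^2+|dp|^2,\qquad x^2|dc-c^2d\zeta|^2+x|dq+c\,dp|^2,\qquad|dp|^2+|dq|^2.$$
Hence the Hermitian form of $\om$ is the sum of the two blocks
\begin{gather*}
|dp|^2+(1-k)|dq|^2+kx|dq+c\,dp|^2,\\
k|d\zeta|^2+kx^2|dc-c^2d\zeta|^2-\frac{k^2x^3}{1+2t}\,|\bar c\,dc+c\,d\zeta|^2.
\end{gather*}
Its restriction to the fibre of $\pi$ is $(1+t)|dp|^2+(1+2t)^{-1}x^2|dc|^2$. Here $x^2|dc|^2$ is the Fubini--Study metric of $\mathbb P(E)$. Completing squares, the form induced on the orthogonal complement of the fibre is
$$(1-t-k^2tx)|dq|^2+(k-tk^2)|d\zeta|^2=k^2\big(|dq|^2+|d\zeta|^2\big).$$
Both forms stay uniformly positive as $x\to0$. So $\om$ is K\"ahler on $Z$, and $\pi$ is horizontally conformal, with $g_-$ equal to $k^2$ times the Fubini--Study metric.

Suppose that $\theta$ is closed. Then $\theta=d\ln z$ for an invariant function $z$. The function $k^2/z$ is invariant and constant on the fibres, hence constant. So $\partial x=0$ on $\D_-$. A horizontal vector is orthogonal to $\partial/\partial c$, so by the second block it then satisfies $dc=c^2d\zeta$, as well as $\bar c\,dc+c\,d\zeta=0$. For $c\ne0$ this forces $d\zeta=0$ on $\D_-$, which is absurd. This completes the proof of Theorem \ref{examples}.

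\section{Local and global characterisations}

\subsection{Real codimension four}
Let $m=2$ and orient $\D_-$ by $J$. Where $\Psi\ne0$, the elements $J$, $\cP$, $\overline\cP$ span the complexification of $\Lambda^+$. So Lemma \ref{inv} gives $W^+=0$ there.

\begin{propn}\label{four}
Let $m=2$. On an open set where $\Psi$, $W$ and $d\theta$ have no zeros, the transverse conformal structure is locally that of $\CP^2$ or $\CH^2$.
\end{propn}

\begin{proof}
Work on a small leaf space $\pi:U\to Q$ with connected fibres, and write $g_-=z\,\pi^*h$. Identify $2$-forms with skew endomorphisms, and let $J_1,J_2,J_3=J_1J_2$ be a quaternionic frame of $\Lambda^+$. In this proof $a,b,c\in\{1,2,3\}$.

Along a fibre, sections of pulled-back tensor bundles are vector-valued functions. So we can apply to them the Poisson bracket $\{\,,\}$ of the fibre. Let $\hn$ be the derivative of such sections along horizontal lifts $\hat X$, taken with the Levi-Civita connection $\nabla^h$. Components in the frame $J_a$ are always taken after covariant differentiation.

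Since $d\om=0$, horizontal lifts preserve the symplectic forms of the fibres, and the vertical part of $[\hat X,\hat Y]$ is the fibrewise Hamiltonian field of $\om(\hat X,\hat Y)$. Hence $\hn$ is a derivation of $\{\,,\}$, and for a suitable sign convention
\begin{equation}\label{ricci}
\hn^2_{X,Y}A-\hn^2_{Y,X}A=R^h(X,Y)A+\{z\,h(JX,Y),A\}.
\end{equation}
The last term is self-dual in $X,Y$. So \emph{the anti-self-dual part of \eqref{ricci} is the ordinary Ricci identity}. We shall also use the four-dimensional identity $|W(\cdot,\cdot)v|^2=\frac14|W|^2|v|^2$, which shows that $v\mapsto W(\cdot,\cdot)v$ is injective.

\smallskip
\emph{Step 1: the basic equations.} In horizontal directions $\nabla J=0$ and
$$\nabla_XY=\hn_XY+\gamma(X)Y+\gamma(Y)X-h(X,Y)\gamma,\qquad\gamma=\tfrac12\hn\ln z.$$
For $J=J_1$ this reads $\hn_XJ=h(J_2\gamma,X)J_3-h(J_3\gamma,X)J_2$. Put $\sigma=z^{-1/2}J=\sum\sigma_aJ_a$ and $\xi=z^{-1/2}J\gamma$. We obtain
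\begin{equation}\label{tw}
\hn\sigma_a=J_a\xi,
\end{equation}
which is a coupled form of the twistor equation used in \cite{Po}.

Where $h$ has zero trace-free Ricci tensor, the curvature of $\Lambda^+$ vanishes on $\Lambda^-$. At such points \eqref{ricci} shows that no $J_a\hn\xi$ has a $\Lambda^-$-component. Composition identifies $\Lambda^+\otimes\Lambda^-$ with the trace-free symmetric endomorphisms. Therefore
\begin{equation}\label{kill}
\hn\xi\in\Lambda^2\oplus\R\,\mathrm{id}\qquad\text{wherever }\mathrm{Ric}_0^h=0.
\end{equation}

By \eqref{I4} and \eqref{weyl}, $J$ is constant along $J\theta^\sharp$. That is, $\{z,\sigma\}=0$. As $\sum\sigma_a^2=z^{-1}$, it follows that there is a function $\kappa$ with
\begin{equation}\label{pb}
\{\sigma_a,\sigma_b\}=\kappa\,\sigma_c\qquad\text{for $(a,b,c)$ cyclic}.
\end{equation}
The Jacobi identity gives $\{z,\kappa\}=0$. By \eqref{weyl}, $J$ maps each fibre holomorphically to the twistor sphere, with differential proportional to $\Psi\neq0$. So this map is open, and $\kappa$ has no zeros. Finally, $z^{1/2}\kappa$ does not depend on $h$. Thus $h\mapsto e^{2f}h$ changes $\kappa$ into $e^f\kappa$.

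\smallskip
\emph{Step 2: an equation for $\kappa$.} Let $\rho$ be the Schouten tensor of $h$. We claim that
\begin{equation}\label{ae}
\text{the trace-free symmetric part of }\ \hn^2\kappa+\kappa\rho\ \text{ vanishes.}
\end{equation}
For weight $1$ this equation is conformally invariant, by the same computation as on $Q$ \cite{BEG}. So we may check it over a point $q$ where $\mathrm{Ric}^h=0$.

Let $X$ be a complex null vector at $q$. Choose the frame so that $J_1X=-iX$; then $(J_2+iJ_3)X=0$. Put $\varsigma=\sigma_2+i\sigma_3$. By \eqref{tw} and \eqref{kill}, on the whole fibre over $q$ we have
$$\hn_X\varsigma=0,\qquad\hn^2_{X,X}\varsigma=0,\qquad\hn^2_{X,X}\sigma_1=i\,h(\hn_X\xi,X)=0.$$
By \eqref{pb}, $\{\sigma_1,\varsigma\}=-i\kappa\varsigma$. Applying $\hn^2_{X,X}$ gives $\varsigma\,\hn^2_{X,X}\kappa=0$. At a given point, $\varsigma\ne0$ unless $J_1=\pm J$. So $\hn^2_{X,X}\kappa=0$ for a dense set of null vectors $X$, which proves \eqref{ae}.

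\smallskip
\emph{Step 3: $h$ can be chosen Einstein.} By \eqref{ae} and \eqref{ricci},
$$\hn^2\kappa=-\kappa\rho+\lambda h+B,$$
with $\lambda$ a function and $B$ a section of $\Lambda^+$. Fix $q$, and again take $\rho(q)=0$. Differentiate this equation and apply the anti-self-dual part of \eqref{ricci} to $\hn\kappa$. Let $\Sigma_\pm$ be the spinor bundles, and project onto the summand $S^3\Sigma_-\otimes\Sigma_+$ of $\Lambda^-\otimes TQ$. This summand does not occur in $TQ$ or in $TQ\otimes\Lambda^+$, so $\hn\lambda$ and $\hn B$ drop out. What remains is
$$W(\cdot,\cdot)\hn\kappa=\kappa\,C,$$
where $C$ is a component of $\nabla^h\rho$ at $q$. By injectivity, $\hn\ln|\kappa|$ is constant on the fibre over $q$. This property does not depend on $h$, so $\hn\ln|\kappa|=\pi^*\Upsilon$ for a $1$-form $\Upsilon$ on $Q$.

By \eqref{ricci}, $d\Upsilon=\{zJ,\ln|\kappa|\}$. This form is self-dual, and it is orthogonal to $J$ because $\{z,\kappa\}=0$. Along a fibre $d\Upsilon$ is constant, while $J$ covers an open subset of the twistor sphere. Hence $d\Upsilon=0$. We can therefore rescale $h$ so that $\hn\kappa=0$. Then $h$ is Einstein by \eqref{ae}. We fix this metric from now on.

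\smallskip
\emph{Step 4: $h$ is locally symmetric.} Differentiating \eqref{pb} gives
$$J_b\{\sigma_a,\xi\}-J_a\{\sigma_b,\xi\}=\kappa J_c\xi.$$
These three linear equations have the unique solution
\begin{equation}\label{sx}
\{\sigma_a,\xi\}=-\tfrac12\kappa J_a\xi.
\end{equation}
By \eqref{kill}, we can write $\hn\xi=F+F'+f\,\mathrm{id}$ with $F\in\Lambda^-$ and $F'\in\Lambda^+$. Differentiate \eqref{sx} and take the $\Lambda^-$-component. The terms $\{\hn\sigma_a,\xi\}$ and $J_a\hn\xi$ are products of $J_a$ with elements of $\Lambda^2\oplus\R\,\mathrm{id}$, so they do not contribute. Hence
\begin{equation}\label{sF}
\{\sigma_a,F\}=0.
\end{equation}

Now use spinor indices, unprimed for $\Sigma_-$. The anti-self-dual part of \eqref{ricci}, applied to $\xi$ and symmetrised in the unprimed indices, reads
$$\hn_{A'(A}F_{BC)}=c_0\,W_{ABCD}\,\xi^D{}_{A'},$$
with a universal constant $c_0\ne0$. Apply $\hn^{A'}_E$ and symmetrise in $A,B,C,E$. The left side is again an anti-self-dual commutator, so it is a multiple of $F\cdot W$. Since $h$ is Einstein, $\delta W=0$, and so $\nabla^h_{A'E}W_{ABCD}$ is symmetric in its unprimed indices. Thus the right side is a non-zero multiple of $\nabla^h_\xi W$, plus multiples of $F\cdot W$ and $fW$. We obtain
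$$\nabla^h_\xi W=c_1\,F\cdot W+c_2\,fW,$$
with universal constants $c_1,c_2$.

The tensors $W$ and $\nabla^hW$ are constant along the fibres. Applying $\{\sigma_a,\cdot\}$ and using \eqref{sx} and \eqref{sF}, we get $\nabla^h_{J_a\xi}W\in\R W$. Applying $\{\sigma_a,\cdot\}$ once more, we get $\nabla^h_\xi W\in\R W$. So wherever $\xi\ne0$ we have $\nabla^hW=\alpha\otimes W$ for a covector $\alpha$. Then $\delta W=0$ gives $W(\cdot,\cdot)\alpha=0$, and so $\alpha=0$.

If $\xi$ vanished on an open set, we would have $\theta=d\ln z$ there, contrary to $d\theta\ne0$. Hence $\nabla^hW=0$ on $Q$, and $h$ is locally symmetric with $W^+=0\ne W^-$. The only such four-manifolds are the non-flat complex space forms.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Assume $d\theta\not\equiv0$. On the saturated open set $O=\{W\ne0\}$, the transverse metric $h_W=|W|_h\,h$ does not depend on $h$. We first show that $h_W$ is locally isometric to a multiple of the metric of $\CP^m$ or $\CH^m$.

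Let $m\ge3$. At a point of $Z_0$, take $v$ as in Lemma \ref{span}. Let $J'$ equal $-J$ on the complex line defined by $v$, and $J$ on its orthogonal complement in $\D_-$. The real parts of the elements of $v\wedge\D_-^{1,0}$ form the off-diagonal block of $\mathfrak u(J')$, so they generate $\mathfrak{su}(J')$. The element $J\in\mathfrak u(J')$ has complex trace $i(m-2)\ne0$. By Lemma \ref{inv}, $W$ is therefore $\mathrm U(J')$-invariant.

The $\mathrm U(m)$-invariant curvature tensors are spanned by those of $S^{2m}$ and $\CP^m$ \cite{TV}. So, up to a linear isometry, $W$ is a multiple of the Weyl tensor of $\CP^m$, which is opposite to that of $\CH^m$. This holds on $Z_0$, hence on $Z$ by continuity. The multiple is determined by $W$ and is continuous. Now we use \cite[Theorem 2]{Ni}: a Riemannian manifold of dimension $2m>4$, whose Weyl tensor is at each point isometric to a positive multiple of that of $\CP^m$ (respectively $\CH^m$), is locally conformal to that space. This proves the claim for $m\ge3$.

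Let $m=2$. By Lemma \ref{span}, $\Psi\ne0$ on a dense set, so $W^+=0$ on $Z$. A half conformally flat structure is real analytic, since its twistor space is a complex manifold \cite{AHS}. Thus $O$ is empty or dense. If it is dense, Proposition \ref{four} applies on some open set, and $h_W$ is locally symmetric there. After multiplication by a power of $|W|^2$, local symmetry of $h_W$ is an analytic equation on the leaf spaces. So it holds on all of $O$, and the claim follows for $m=2$.

Next we show that $O$ is closed. On $O$, the function $f=|W|_h^{-1/2}$ makes $f^{-2}h$ Einstein. Along any curve, $(f,df,\Delta f)$ then satisfies a linear differential equation whose coefficients depend only on $h$ \cite{BEG}. So $f$ stays bounded along any segment in $O$ which ends at a boundary point of $O$. Since $W=0$ at such a point, there are no boundary points.

As $Z$ is connected, there are two possibilities. If $O=Z$, the model is $\CP^m$ throughout or $\CH^m$ throughout. If $O=\emptyset$, the model is $S^{2m}$ by the Weyl--Schouten theorem. \qed

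\subsection{The global structure of homothetic foliations}
The following lemma replaces the twist bundle of \cite{NO}, whose existence required integrality. It is a variant of the splitting theorem of \cite{BH}, in which the orthogonal distribution needs only one integral manifold.

\begin{lemma}\label{dev}
Let $\F$ be a foliation of a compact connected manifold $Z$, with bundle-like metric $\bar g$. Let $\iota:M\to Z$ be an isometric immersion of a complete simply connected manifold, with $d\iota(TM)=\D_-$. Then $\tF$ is given by a fibre bundle $\pi:\tZ\to M$ with connected and simply connected fibres, and $\pi$ is a Riemannian submersion.
\end{lemma}

\begin{proof}
Geodesics orthogonal to $\F$ stay orthogonal and project to geodesics of the local leaf spaces \cite{Mo}. Choose $\epsilon>0$ so small that all the discs
$$\Delta_q=\exp\{v\in\D_-(q):|v|<\epsilon\}$$
are embedded transversals lying in foliation charts. If $v(s)$ is Bott-parallel along a leafwise path, then $s\mapsto\exp v(s)$ is leafwise too. So the holonomy of any leafwise path from $q$ to $q'$ maps all of $\Delta_q$ onto $\Delta_{q'}$. Moreover, $\iota$ maps the $\epsilon$-ball about $x\in M$ diffeomorphically onto $\Delta_{\iota(x)}$.

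Call a germ at $q$ of a submersion to $M$ \emph{admissible} if it is obtained as follows: take the local projection along the plaques to a neighbourhood of some $x\in M$, and slide it along a leafwise path from $\iota(x)$ to $q$. By the above and by compactness, there is $\delta>0$ such that every admissible germ at any $q$ extends to the ball $B(q,\delta)$, with admissible germs at all points. The extension is unique, since a local isometry is determined by its germ at a point. Hence the admissible germs form a covering space of $Z$.

The germs given by constant paths lift $\iota$ to this covering. The component containing them yields a Riemannian submersion $\pi:\tZ\to M$ which defines $\tF$ locally and has a section. It is a fibre bundle because $\tZ$ is complete \cite{He}. Since it has a section, the homotopy sequence shows that the fibres are connected and simply connected.
\end{proof}

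\begin{propn}\label{glob}
Let $\F$ be holomorphic and homothetic on a compact connected K\"ahler manifold $Z$. Then $\theta$ is exact, and $\tZ$ is a twisted Weinstein manifold whose fibres are the leaves of $\tF$. The base is complete, and the base and the fibre are simply connected.
\end{propn}

\begin{proof}
A holomorphic homothetic foliation on a compact K\"ahler manifold is globally homothetic \cite[\S2.3]{NO}. So $\theta=d\ln z$. The metric $\bar g=g_++z^{-1}g_-$ is bundle-like, with transverse K\"ahler form $\om_T=z^{-1}\om_-$. Define $K\in\D_+$ by $K\lrcorner\,\om=dz$.

Let $X,Y$ be basic horizontal fields. Their flows preserve $\F$, the function $z$ and, since $d\om=0$, the restriction of $\om$ to the leaves. So they commute with $K$. Evaluating $d\om=0$ on $X,Y$ and a vertical field gives
$$[X,Y]_{\D_+}=\om_T(X,Y)K.$$
Consequently, if $\alpha$ is a local basic primitive of $\om_T$, then the distribution
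$$E_\alpha=\{X-\alpha(X)K:X\in\D_-\}$$
is integrable. It is spanned by fields which commute with $K$.

The zero set of $K$ is the critical set of $z$, so it is compact and non-empty. Locally it is a union of leaves of $E_\alpha$, and along it $E_\alpha=\D_-$. It is thus laminated by complete integral manifolds of $\D_-$. Let $M$ be the universal cover of one of them, with the induced transverse K\"ahler structure. Lemma \ref{dev} gives a fibre bundle $\pi:\tZ\to M$. It is holomorphic, because the holonomy of $\F$ is, and $\pi^*\om_M=\om_T$.

Let $N$ be a fibre, $\om_N=\om|_N$, and let $\phi_t$ be the flow of $K$. Let $G$ be the quotient of $\R$ by the closed subgroup which acts trivially on $N$. Thus $G$ is trivial if $K=0$, and is $\R$ or a circle otherwise.

Horizontal transport along a path $c$ in $M$ exists by completeness. It preserves $\om_N$ and $z$, and commutes with $\phi_t$. If $c$ lies in a ball where $\om_M=d\alpha$, then transport along $c$ for the flat connection $E_\alpha$ is horizontal transport composed with $\phi_{-\int_c\alpha}$. So horizontal transport around a small loop is a map $\phi_t$. As $M$ is simply connected, the same is true for every loop.

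Let $P_x$ be the set of maps $N\to\pi^{-1}(x)$ obtained by composing some $\phi_t$ with horizontal transport along some path. We have just seen that $G$ acts simply transitively on $P_x$. Transport for the connections $E_\alpha$ gives local sections, which make $P=\bigcup_xP_x$ a smooth principal $G$-bundle. If $G$ is non-trivial, horizontal transport is a principal connection $\Theta$. In these sections $\Theta$ equals $-\alpha$, so $-d\Theta=\om_M$.

The evaluation map $(p,n)\mapsto p(n)$ identifies $P\times_GN$ with $\tZ$. The pull-back of $\om$ to $P\times N$ equals $\om_N$ on $TN$ and $z\om_M$ on $\ker\Theta$. These two spaces are orthogonal, and $T_P-K$ lies in the kernel. So the pull-back is \eqref{form}. Finally, the complex structures $J_p=p^*J$ are $\om_N$-compatible and equivariant. By Proposition \ref{constr} they satisfy \eqref{cr}.
\end{proof}

In particular, the pull-back of the twist class to $\tZ$ is automatically zero or a multiple of an integral class.

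\subsection{Proofs of Theorem \ref{main} and Corollary \ref{tg}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\F$ is homothetic. Apply Proposition \ref{glob} to the foliation $\F^1$ of Proposition \ref{fact}. The image $\G$ of $\tF$ in $M$ is a totally geodesic Riemannian foliation with complex leaves. It consists of points exactly when $\F^1=\F$, that is, when $\Psi=0$. The statement on the twist follows from Propositions \ref{fact} and \ref{constr}. This proves (i).

Suppose $\F$ is not homothetic, so that $m\ge2$ and Theorem \ref{local} applies. We exclude the model $\CH^m$. In that case $h=h_W$ is a global transverse metric, and $g_-=zh$ for a function $z$ on $Z$. Let $x$ be a minimum point of $z$, and let $J'$ be the parallel complex structure of $h$ near $x$.

The stabiliser of $W$ in $\mathfrak{so}(\D_-)$ is $\mathfrak u(J')$, so $J$ commutes with $J'$ by Lemma \ref{inv}. If $J=\pm J'$ at $x$, then the same holds near $x$. This would give $\Psi=0$ on an open set, contrary to Lemma \ref{span}. So there is a unitary frame at $x$ with $J'e_1=ie_1$ and $J'e_2=-ie_2$. Then $h(R^h(e_1,e_2)\bar e_2,\bar e_1)$ is a positive multiple of a holomorphic bisectional curvature of $\CH^m$, and so is negative.

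Take a transversal tangent to $\D_-(x)$. Since $\theta(x)=0$ and $\theta(\D_-)=0$, the restriction of $\theta$ to this transversal vanishes to second order at $x$. So $R$ at $x$ is the curvature of the metric $zh$ on the transversal. As $dz(x)=0$, passing from $h$ to $zh$ changes the negative quantity above by a positive factor, and subtracts a positive multiple of
$$\mathrm{Hess}(\ln z)(e_1,\bar e_1)+\mathrm{Hess}(\ln z)(e_2,\bar e_2)\ge0.$$
Hence $g(R(e_1,e_2)\bar e_2,\bar e_1)<0$, which contradicts Lemma \ref{inv}.

The model is therefore $S^{2m}$ or $\CP^m$. Local conformal maps of $S^{2m}$ extend globally by Liouville's theorem, and so do local isometries of $\CP^m$. The local projections thus develop to a horizontally conformal submersion from $\tZ$ to the model, which defines $\tF$. For $\CP^m$ it is a Riemannian submersion for the complete metric $g_++h_W$, hence a fibre bundle \cite{He}. If $\pi_1(Z)$ is finite it is proper, hence again a fibre bundle. This proves (ii).
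\end{proof}

\begin{proof}[Proof of Corollary \ref{tg}]
If $T=0$ and $m\ge2$, then $u=0$ by \eqref{I2}. By \eqref{I5}, $d\theta$ is a primitive $(1,1)$-form. A closed primitive $(1,1)$-form is harmonic. As $d\theta$ is also exact and $Z$ is compact, $d\theta=0$. So case (i) holds, with constant twist. If $Z$ is simply connected, then $M$ is compact and $\om_M$ is not exact. For $\theta\ne0$ this forces $G$ to be a circle, and then a multiple of $[\om_M]$ is integral.
\end{proof}

\end{document}
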